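\documentclass[pra,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Per}{{\cal P}}

\begin{document}

\title{Particle fluctuations and entanglement in Fermi gases beyond finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We relate the R\'enyi entanglement entropies of free fermions to their particle variance without assuming any regularity of the spatial region or of the Fermi sea. For arbitrary measurable sets in $d$ dimensions, we prove that an approximate area law for the variance over a window of dilations forces the entanglement spectrum to be close to a universal law, with an error bound independent of the sets. Consequently $S^{(\alpha)}/V^{(2)}\to(1+\alpha^{-1})\pi^2/6$ whenever $V^{(2)}/L^{d-1}$ is a slowly varying function of the size $L$, in the optimal range $\alpha>1-1/d$. This covers regions and Fermi seas of infinite perimeter, where the coefficient in Widom's formula diverges. For a spherical Fermi sea and regions obeying a two-sided density condition, the criterion is also necessary. In particular, the relation between entropies and variance fails for the Koch snowflake.
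\end{abstract}

\maketitle

Entanglement entropies are among the most informative properties of a many-body ground state, and among the hardest to observe. The number of particles $N_A$ in a region $A$, on the other hand, can be counted directly in experiments with cold atoms. It is therefore useful to know when the cumulants $V^{(m)}_A$ of $N_A$ determine the R\'enyi entropies
\begin{equation}
S^{(\alpha)}_A=\frac{1}{1-\alpha}\ln\Tr\rho_A^\alpha
\end{equation}
of the reduced density matrix, and the von Neumann (vN) entropy obtained for $\alpha\to1$.

For noninteracting fermions the entropies have a formal expansion in the even cumulants~\cite{KL,Song}. Calabrese, Mintchev and Vicari~\cite{CMV} found that for large systems only the variance survives, so that
\begin{equation}
\frac{S^{(\alpha)}_A}{V^{(2)}_A}\to\frac{(1+\alpha^{-1})\pi^2}{6},
\qquad
\frac{V^{(m)}_A}{V^{(2)}_A}\to0\quad(m\ge3).
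\label{ratio}
\end{equation}
They evaluated numerator and denominator separately with Widom's formula~\cite{Widom,GK}. For a region of size $L$ and a Fermi sea $\Gamma$, this formula gives $L^{d-1}\ln L$ times an integral over $\partial A\times\partial\Gamma$, which cancels in the ratio.

Widom's formula was proved by Landau and Widom for finite unions of intervals~\cite{LW}, and by Sobolev for piecewise smooth sets in any dimension~\cite{Sob}. Leschke, Sobolev and Spitzer extended it to the entropies~\cite{LSS}. Recently Fournais, Dam Larsen, Seiringer and Solovej established it for polynomial traces and all sets of finite measure and finite perimeter~\cite{FDSS}; see also Ref.~\cite{KD} for rough test functions and Refs.~\cite{DL,MZ} for external potentials. Finite perimeter is the natural limit of this approach, because the surface integral has to be finite. For infinite perimeter the results we know of are bounds~\cite{GK,Gioev,HIM,AHIM}, and Ref.~\cite{AHIM} asks under which geometric hypotheses a second asymptotic term exists.

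In this paper we prove Eq.~(\ref{ratio}) without evaluating either the numerator or the denominator. Let $A,\Gamma\subset{\mathbb R}^d$ be any measurable sets of finite positive volume. Let $Q$ project onto $A$ in position space and $P$ onto $\Gamma$ in momentum space. The operator $T=QPQ$ plays the role of the overlap matrix of Ref.~\cite{CMV}. At fixed $\Gamma$ we define the variance per unit area of the dilated region,
\begin{equation}
v(L)=V^{(2)}_{LA}/L^{d-1}.
\end{equation}
We will establish three results.

(I) Let $\Lambda\ge2$ and $0\le\delta\le1$, and suppose that $|v(\lambda)/v(1)-1|\le\delta$ for $\Lambda^{-1}\le\lambda\le\Lambda$. Then for every integer $k\ge1$
\begin{equation}
\left|\frac{\Tr T^k(1-T)}{V^{(2)}_A}-\frac1k\right|
\le C_{d,k}\left[\delta^{1/2}+(\ln\Lambda)^{-1/(2d+2)}\right].
\label{main}
\end{equation}
The constant {\it does not depend on $A$ or $\Gamma$}. A bound of the same form holds for $|V^{(m)}_A|/V^{(2)}_A$ with $m\ge3$.

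(II) Suppose that $v$ is slowly varying, i.e., $v(\lambda L)/v(L)\to1$ as $L\to\infty$ for every $\lambda>0$. Then, for the regions $LA$,
\begin{equation}
\frac{\Tr F(T)}{V^{(2)}_{LA}}\to\int_0^1\frac{F(z)}{z(1-z)}\,dz
\label{trace}
\end{equation}
for every Riemann integrable $F$ with $|F(z)|\le C[z(1-z)]^\gamma$ for some $\gamma>1-1/d$. In particular Eq.~(\ref{ratio}) holds for all $\alpha>1-1/d$, which includes the vN entropy. This range of $\alpha>0$ cannot be enlarged. The hypothesis is satisfied whenever each of the two sets $E=A,\Gamma$ obeys
\begin{equation}
\lim_{h\to0}\frac{\omega_E(\lambda h)}{\omega_E(h)}=\lambda\quad\text{for all }\lambda>0,
\qquad \omega_E(h)\equiv|E\setminus(E+h)|.
\label{geom}
\end{equation}
Both perimeters may be infinite.

(III) Let $\Gamma$ be a ball. Let $A$ be bounded, and suppose that $A$ and its complement each fill at least a fixed positive fraction of every ball of radius at most one centered on $\partial A$. Define the perimeter at resolution $t$ by $\Per(t)=t^{-1}\sup_{|h|\le t}\omega_A(h)$. Then the following are equivalent: the first limit in Eq.~(\ref{ratio}) holds for all $\alpha>1$; the second holds for all $m\ge3$; $v$ is slowly varying; and
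\begin{equation}
\Per(t)=o\left(\int_t^1\Per(u)\,\frac{du}{u}\right)\qquad(t\to0).
\label{crit}
\end{equation}

The plan is the following. We first collect some properties of the variance and prove (I) by a commutator identity. We then control the small eigenvalues, which gives Eq.~(\ref{trace}), and discuss sets of infinite perimeter. Next we prove (III). Finally we transfer (II) to the $N$-particle gas in a periodic box considered in Ref.~\cite{CMV}.

{\bf The variance of arbitrary regions.}--
The kernel of $P$ is $K(x-y)$, with $K(h)=\int_\Gamma e^{2\pi ip\cdot h}dp$. We identify functions of $x$ or of $p$ with the corresponding operators, set $\bar Q=1-Q$, and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Until stated otherwise, constants $C$ are independent of $A$ and $\Gamma$.

The operator $T$ is of trace class, with eigenvalues $a_j\in[0,1]$. The numbers $e_j=a_j(1-a_j)$ are the squared singular values of $B=QP\bar Q$, since $BB^*=T-T^2$. One has~\cite{Song,CMV} $S^{(\alpha)}_A=\Tr F_\alpha(T)$ and $V^{(m)}_A=\Tr\kappa_m(T)$, where
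\begin{equation}
F_\alpha(z)=\frac{\ln[z^\alpha+(1-z)^\alpha]}{1-\alpha},\qquad
\kappa_1=z,\quad \kappa_{m+1}=z(1-z)\kappa_m'.
\end{equation}
The integral in Eq.~(\ref{trace}) equals $(1+\alpha^{-1})\pi^2/6$ for $F_\alpha$. For $\kappa_m$ with $m\ge3$ it equals $\kappa_{m-1}(1)-\kappa_{m-1}(0)=0$. Abbreviating $V=V^{(2)}_A$, Eq.~(\ref{main}) says that the probability measure
\begin{equation}
\mu=V^{-1}\sum_je_j\,\delta_{a_j}
\end{equation}
has nearly the moments of the uniform measure on $[0,1]$. The statement on cumulants in (I) therefore follows from Eq.~(\ref{main}).

The function $\omega=\omega_A$ satisfies
\begin{equation}
\omega(h)=\tfrac12\|1_A(\cdot+h)-1_A\|_{L^2}^2=\int(1-\cos2\pi q\cdot h)\,|\hat1_A(q)|^2dq .
\label{omega}
\end{equation}
It is even, continuous, subadditive and positive for $h\ne0$, and it tends to its supremum $|A|$ at infinity. Define
\begin{equation}
\psi(s)=\int|K(h)|^2\omega(sh)\,dh=\int|\hat1_A(q)|^2\omega_\Gamma(sq)\,dq .
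\label{psi}
\end{equation}
Then $V=\|B\|_2^2=\psi(1)$, as is well known~\cite{GK,Wolf}, and scaling gives $\psi(s)=s\,v(1/s)$. Subadditivity implies the exact inequality $v(nL)\ge v(L)$ for integer $n$. Result (I) describes the case of near equality.

We will also use
\begin{equation}
\rho(h)=\max_{0\le t\le1}\omega(th),\qquad \Psi(s)=\int|K(h)|^2\rho(sh)\,dh .
\end{equation}
The function $\rho$ is subadditive as well. Averaging $\omega(th)\le\omega((t+u)h)+\omega(uh)$ over $u\in[1,2]$ gives
\begin{equation}
\Psi(s)\le2\int_1^3\psi(us)\,du .
\label{Psi}
\end{equation}

To obtain uniform constants we measure lengths in a way adapted to $A$. For $0<s<|A|$, the set $\{\rho\le s\}$ is a compact neighborhood of the origin. Choose in it vectors $w_1,\dots,w_d$ whose matrix $W_s$ has maximal $|\det W_s|$ (an Auerbach basis), and put $|h|_s=|W_s^{-1}h|_\infty$. Then
\begin{equation}
\rho(h)\le d\,s\,\lceil|h|_s\rceil,\qquad \min(1,|h|_s)\le2\min(1,\rho(h)/s).
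\label{box}
\end{equation}
The first inequality is subadditivity. For the second, Cramer's rule shows that $\rho(h)\le s$ implies $|h|_s\le1$, and we apply this to $\lfloor s/\rho(h)\rfloor h$.

Fix a smooth even function $\phi$ supported in $[-1,1]^d$, with $\phi(0)=1$ and $\hat\phi\ge0$. Let $P_s$ have the kernel $K(h)\phi(W_s^{-1}h)$, which is supported in $\{\rho\le ds\}$. As a function of $p$, $P_s$ is the convolution of $1_\Gamma$ with a probability density, so $0\le P_s\le1$. By Eq.~(\ref{box}), the kernel of $P_s'=P-P_s$ is bounded by $C|K|\min(1,\rho/s)$. Along any geometric progression of ratio $2$ we have $\sum_ss\min(1,\rho/s)^2\le4\rho$, and hence
\begin{equation}
\sum_ss\,\|P'_s\|_{L^2}^2\le C\,\Psi(1).
\label{high}
\end{equation}

Moreover, $P_s$ almost commutes with any function $u(x)$ that is no rougher than $1_A$. Precisely, if $u\in L^2$ is bounded and $\|u(\cdot+h)-u\|_{L^2}^2\le C\omega(h)$ for all $h$, then for any $f(p)$
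\begin{equation}
\|[P_s,u]f\|_2^2=\iint|P_s(p+q)-P_s(p)|^2|\hat u(q)|^2|f(p)|^2\,dq\,dp\le Cs\|f\|_{L^2}^2 .
\label{low}
\end{equation}
Indeed,
\[
|P_s(p+q)-P_s(p)|^2\le C\sum_i\min(1,|q\cdot w_i|^2)\le C\sum_i\int_0^1(1-\cos2\pi tq\cdot w_i)\,dt ,
\]
so the integral over $q$ is at most $C\sum_i\rho(w_i)\le Cs$.

{\bf The particle cumulants in arbitrary dimension.}--
We now prove (I), combining two ideas. Near equality in the triangle inequality for $\omega$ means that segments rarely cross $\partial A$ twice, a mechanism familiar from metric differentiation~\cite{CK}. For a single crossing one can use a trace of commutators, as in the operator proof of the strong Szeg\H{o} theorem~\cite{HH,W76}. In a set of finite volume the contributions of entries and exits cancel, so we will construct a function that distinguishes them and almost commutes with $P$.

Put
\[
M=\lfloor\Lambda/4\rfloor,\qquad \ell=\sum_{l=1}^M\frac1l\ge\ln M,\qquad n=\lceil\ell^{1/(d+1)}\rceil .
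\]
The left side of Eq.~(\ref{main}) never exceeds one, so we may assume $M\ge\max(2,kd,n)$. The hypothesis and Eq.~(\ref{Psi}) give
\begin{equation}
\Psi(1)\le CV,\qquad \Psi(1/n)\le CV/n,\qquad \int|K|^2D\,dh\le\delta V,
\label{hyp}
\end{equation}
where $D(h)=\omega(h)-\omega(4Mh)/(4M)\ge0$.

{\it Partition of the displacements.} For $r=2^{-j}|A|$ with $j\ge2$, consider the shell $\{h: r<\rho(h/n)\le2r\}$. It lies in $\{|h|_{2r}\le n\}$. Cutting this box into unit boxes divides the shell into at most $(2n)^d$ pieces $\theta$, which we say have level $r$. By Eq.~(\ref{box}),
\begin{equation}
\omega(h-h')\le2d\,\rho(h/n)\qquad\text{for }h,h'\in\theta .
\label{diam}
\end{equation}
For $h$ outside all shells, $\omega(h)\le2\rho(h/n)$.

For each piece choose a point $h_\theta\in\theta$. Let $b_\theta$ be the convolution with $K1_\theta$, which is a bounded operator, and define
\begin{equation}
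\beta_\theta^+=Qb_\theta\bar Q,\qquad \beta_\theta^-=\bar Qb_\theta Q,\qquad
\eta_\theta(x)=\frac1\ell\sum_{l=1}^M\frac{1_A(x+lh_\theta)-1_A(x-lh_\theta)}{l}.
\end{equation}
Thus $\eta_\theta$ is a truncated Hilbert transform of $1_A$ along $h_\theta$, normalized so that $|\eta_\theta|\le1$. It satisfies
\begin{equation}
\|\eta_\theta(\cdot+h)-\eta_\theta\|_{L^2}^2\le C\min\{\omega(h)/\ell^2,\;M^2r\}\qquad\text{for all }h.
\label{eta}
\end{equation}
The first bound follows from Plancherel's theorem, because $\sum_{l\le M}\sin(ly)/l$ is bounded uniformly in $M$ and $y$. The second follows from $\|\eta_\theta\|_{L^2}^2\le2\max_{l\le M}\omega(2lh_\theta)\le8Mnr$.

{\it Entries and exits.} We claim that
\begin{equation}
\Big\|\sum_\theta\eta_\theta\beta_\theta^+-B\Big\|_2^2+\Big\|\sum_\theta\beta_\theta^-\eta_\theta+B^*\Big\|_2^2\le C(\delta+1/n)V .
\label{sign}
\end{equation}
Fix $h$, and say that $x$ has a jump at $l$ if $1_A(x+lh)\ne1_A(x+(l+1)h)$. Let $Y_h$ be the set of points with a jump at $0$ and another one at some $0<|l|\le M$. Let $J(x)$ be the number of jumps with $0\le l<4M$. Then $\int J\,dx=8M\omega(h)$ and $\int(J\bmod2)\,dx=2\omega(4Mh)$. If $x+lh\in Y_h$ for some $M\le l<3M$, then $J\ge2$, and the number of such $l$ is at most $J\le\frac32[J-(J\bmod2)]$. Integrating over $x$ gives
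\[
|Y_h|\le6D(h).
\]

Let $Z_h=A\setminus(A+h)$. Outside $Y_{h_\theta}$ and its translate by $h_\theta$, we have exactly $\eta_\theta=1$ on $Z_{h_\theta}$ and $\eta_\theta=-1$ on $Z_{-h_\theta}$. Both $|Z_h\triangle Z_{h'}|$ and $|D(h)-D(h')|$ are at most $2\omega(h-h')$. Hence Eq.~(\ref{diam}) gives
\[
\int_{Z_{\pm h}}(\eta_\theta\mp1)^2dx\le C[D(h)+\rho(h/n)]\qquad\text{for all }h\in\theta .
\]
The left side of Eq.~(\ref{sign}) is the integral of these two quantities against $|K(h)|^2dh$, with each of them replaced by $\omega(h)$ outside the shells. So Eq.~(\ref{sign}) follows from Eq.~(\ref{hyp}).

{\it The commutator identity.} Define
\begin{equation}
\tau_k=\sum_\theta\Tr\,\eta_\theta\,[T^k,Qb_\theta Q].
\end{equation}
We evaluate this in two ways; the estimates below also show that the sum converges. First, $\eta_\theta$ commutes with $Q$, so cyclicity of the trace gives
\[
\tau_k-\tau_1=\Tr\Big\{(T^k-T)\sum_\theta[b_\theta,\eta_\theta]\Big\}.
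\]
Here $\|T^k-T\|_2\le kV^{1/2}$. The kernels of the commutators have disjoint supports, so by Eq.~(\ref{eta}) their sum has Hilbert--Schmidt norm at most $CV^{1/2}/\ell$. Therefore
\begin{equation}
|\tau_k-\tau_1|\le CV/\ell .
\label{first}
\end{equation}

Second, $P$ commutes with $b_\theta$, so $[T,Qb_\theta Q]=\beta_\theta^+B^*-B\beta_\theta^-$. We expand $[T^k,Qb_\theta Q]$ by the Leibniz rule, and move $\eta_\theta$ next to $\beta_\theta^\pm$ using $[\eta_\theta,T]=Q[\eta_\theta,P]Q$. This gives
\begin{equation}
\tau_k=k\sum_\theta\left(\Tr\,\eta_\theta\beta_\theta^+B^*T^{k-1}-\Tr\,\beta_\theta^-\eta_\theta T^{k-1}B\right)+\sum_\theta{\cal R}_\theta .
\label{second}
\end{equation}
Each ${\cal R}_\theta$ is a sum of $k(k-1)$ terms of the form $\pm\Tr\beta_\theta^\pm X$, where
\begin{equation}
X=(PQ)^i\,[\eta_\theta,P]\,(QP)^{k-1-i},\qquad0\le i\le k-1 .
\end{equation}
By Eq.~(\ref{sign}), the first part of Eq.~(\ref{second}) differs from $2k\,\Tr T^k(1-T)$ by at most $C(\delta+1/n)^{1/2}V$.

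{\it The remainder.} For $\theta$ of level $r$, put $s_j=rM^{j-k}$, $0\le j<k$. In $X$, replace the $P$ inside the commutator by $P_{s_0}$. Then replace the factors $P$ on its right, one at a time and moving outwards, by $P_{s_1},P_{s_2},\dots$, and do the same on its left. The resulting operator $X'$ has a kernel supported in $\rho(x-y)\le kdr/M\le r$. Since $\rho>r$ on $\theta$, we get $\Tr\beta_\theta^\pm X'=0$.

The first replacement changes $X$ by at most $\|[\eta_\theta,P'_{s_0}]\|_2$. The $j$th replacement on either side changes it by at most
\[
\big\|[\eta_\theta,P_{s_0}]\,QP_{s_1}\cdots QP_{s_{j-1}}\,QP'_{s_j}\big\|_2\le Cs_{j-1}^{1/2}\|P'_{s_j}\|_{L^2}.
\]
To see this, move the last $Q$ to the left through $P_{s_{j-1}},\dots,P_{s_1}$, estimating each commutator by Eq.~(\ref{low}). Then write $[\eta_\theta,P_{s_0}]Q=\eta_\theta[P_{s_0},Q]-[P_{s_0},\eta_\theta Q]$ and use Eq.~(\ref{low}) with $u=1_A$ and $u=\eta_\theta1_A$.

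Consequently $\|X-X'\|_2^2\le C{\cal E}_r$ for all pieces of level $r$, where by Eq.~(\ref{eta})
\begin{equation}
{\cal E}_r=\int|K|^2\min\Big(1,\frac{M^k\rho}{r}\Big)^2\min\Big(\frac{\rho}{\ell^2},M^2r\Big)dh
+\frac1M\sum_{j=1}^{k-1}s_j\|P'_{s_j}\|_{L^2}^2 .
\end{equation}
At fixed $h$ there are $O(\ell)$ levels with $\rho/(M\ell)^2\le r\le M^k\rho$. Each contributes at most $|K|^2\rho/\ell^2$ to the integrand, and the remaining levels give two geometric series. With Eqs.~(\ref{high}) and (\ref{hyp}) we find $\sum_r{\cal E}_r\le CV/\ell$. Since $\sum_\theta\|\beta_\theta^\pm\|_2^2\le V$ and each level has at most $(2n)^d$ pieces, the Cauchy--Schwarz inequality gives
\[
\sum_\theta|{\cal R}_\theta|\le CV(n^d/\ell)^{1/2}.
\]

Inserting Eq.~(\ref{second}) for $\tau_k$ and for $\tau_1$ into Eq.~(\ref{first}), we arrive at
\begin{equation}
|k\,\Tr T^k(1-T)-V|\le CV\left[(\delta+1/n)^{1/2}+(n^d/\ell)^{1/2}\right].
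\end{equation}
With our choice of $n$, this is Eq.~(\ref{main}).

{\bf The entanglement entropies.}--
For $\alpha>1$ the function $F_\alpha(z)/[z(1-z)]$ is continuous on $[0,1]$, and the moments of $\mu$ suffice. For $\alpha\le1$ we must also control the small $e_j$. We will show that for all $A$ and $\Gamma$, all $\epsilon>0$ and $n=2,4,8,\dots$,
\begin{equation}
\sum_j\min(e_j,n^{-d})\le C_{d,\epsilon}\,n^{1+\epsilon}\,\Psi(n^{-2}).
\label{tail}
\end{equation}
The starting point is the variational bound
\begin{equation}
\sum_j\min(e_j,y)\le y\,{\rm rank}\,B_1+\|B-B_1\|_2^2 ,
\label{rank}
\end{equation}
valid for any $y>0$ and any $B_1$. We build $B_1$ from cells in phase space, in the spirit of Ref.~\cite{BS}.

{\it Cell expansion.} Let $b(p)$ have a kernel $g\in L^2$ supported in $[-1,1]^d$, in the coordinates of some basis. Tile space by the unit cells $c$ of this basis, of volume $|c|$, and let $c^*$ be the concentric cell of side $3$. On $[-2,2]^d$ we have the Fourier series
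\[
g(h)=\frac{1}{4^d|c|}\sum_\xi b(\xi)e^{2\pi i\xi\cdot h},
\]
where $\xi$ runs over an arbitrary translate of the reciprocal lattice, of density $4^d|c|$. The kernel of $Qb\bar Q$ is $\sum_c1_{A\cap c}(x)g(x-y)1_{c^*\setminus A}(y)$, so each pair $(c,\xi)$ contributes an operator of rank at most one.

Suppose that we keep some pairs for $B_1$ and drop the others. The dropped part $X$ has a kernel of the same form, with $g$ replaced by functions $g_c$ supported in $[-2,2]^d$, and
\begin{equation}
\|g_c\|_{L^2}^2=\frac{1}{4^d|c|}\sum_{\xi\ {\rm dropped}}|b(\xi)|^2\le\|b\|_{L^2}^2,\qquad
\|X\|_2^2\le\sum_cx_c\sum_{\xi\ {\rm dropped}}|b(\xi)|^2 .
\label{cell}
\end{equation}
Here $x_c=\min(|c^*\cap A|,|c^*\setminus A|)/|c|$.

{\it Two geometric inequalities.} Let $E$ have finite volume, let $m$ be a positive integer, and put $\Omega=\sup_{|h|_\infty\le2/m}\omega_E(h)$. For a standard unit cube $c$, let $x_{c,R}$ be the smaller of the volumes of $E$ and of its complement in the concentric cube $c_R$ of odd side $R$. Then
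\begin{equation}
\sum_c\min(x_{c,R},m^{-d})\le CR^d\,\Omega,\qquad
\int\min(|1_E-1_E*\hat\phi|^2,m^{-d})\le C_\epsilon m^\epsilon\,\Omega .
\label{dust}
\end{equation}

For the first inequality, cut $c_R$ into cubes of side $1/m$, and label each by whether $E$ or its complement fills at least half of it. Either all labels agree, and $x_{c,R}$ is the sum of the minority volumes of the small cubes, or two adjacent cubes have different labels. In both cases
\[
\min(x_{c,R},m^{-d})\le4m^d\,\big|\{(x,y)\in c_R\times c_R:\ x\in E,\ y\notin E,\ |x-y|_\infty\le2/m\}\big| ,
\]
and we sum over $c$.

For the second, bound $|1_E-1_E*\hat\phi|^2$ by $\int|1_E-1_E(\cdot-q)|\hat\phi(q)dq$. Split this integral at $|q|_\infty=R'=\lceil m^{\epsilon/2d}\rceil$, and put $R=2R'+1$. The near part has integral at most $CR^dx_{c,R}$ over $c$, so by the first inequality it contributes $CR^{2d}\Omega$. The far part has total integral at most $Cm\Omega\int_{|q|_\infty>R'}|q|\hat\phi(q)dq\le C_\epsilon\Omega$.

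{\it Proof of Eq.~(\ref{tail}).} For $r=2^{-j}|A|$ with $j\ge1$, let $\tilde P_r$ have the kernel $K(h)\phi(W_r^{-1}h/n)$, and put $b_r=\tilde P_r-\tilde P_{r/2}$. The supports of these kernels shrink to the origin as $r\to0$, so $P=(P-\tilde P_{|A|/2})+\sum_rb_r$ in $L^2$. As in Eq.~(\ref{high}),
\begin{equation}
\|Q(P-\tilde P_{|A|/2})\bar Q\|_2^2+\sum_rr\|b_r\|_{L^2}^2\le C\Psi(1/n)\le Cn\Psi(n^{-2}).
\label{top}
\end{equation}

The kernel of $b_r$ is supported in $|h|_r\le dn$, so we apply the cell expansion with the basis $dnW_r$. For $m=1,2,4,\dots,n$ we have
\begin{eqnarray}
|c|\sum_c\min(x_c,m^{-d})&\le&Cnr/m,\label{xs}\\
\int\min\big(|b_r|^2,(m/n)^d\big)\,dp&\le&C_\epsilon n^\epsilon\int|K(h)|^2\min\big(1,\rho(mh/n^2)/r\big)^2dh .\label{ps}
\end{eqnarray}
Equation~(\ref{xs}) follows from Eq.~(\ref{box}) and the first inequality~(\ref{dust}) for $A$. For Eq.~(\ref{ps}), apply the second inequality~(\ref{dust}) to $\Gamma$ in the coordinates $nW_{r'}^Tp$, for $r'=r$ and $r'=r/2$, with $n/m$ in place of $m$. The shifts $q$ entering $\Omega$ then obey $|q\cdot h|\le2d\,|mh/n^2|_{r'}$. It remains to use $\omega_\Gamma(q)=\int|K|^2(1-\cos2\pi q\cdot h)dh$ and Eq.~(\ref{box}).

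Assign to each cell the largest $m\in\{1,2,4,\dots,n\}$ with $x_c\le3^dm^{-d}$. Keep the pair $(c,\xi)$ if $|b_r(\xi)|^2>(m/n)^d$. Nothing is kept if $m=n$, and $x_c\ge m^{-d}$ if $m<n$. Thus the number $N_r$ of kept pairs and the dropped part $X_r$ satisfy
\[
n^{-d}N_r+\|X_r\|_2^2\le C\sum_m\sum_c\min(x_c,m^{-d})\sum_\xi\min\big(|b_r(\xi)|^2,(m/n)^d\big).
\]
Averaging over translates of the reciprocal lattice turns $\sum_\xi$ into $4^d|c|\int dp$. We choose a translate that does not exceed the average. Equations~(\ref{xs}) and (\ref{ps}) then give
\begin{equation}
\sum_r\left(n^{-d}N_r+\|X_r\|_2^2\right)\le C_\epsilon n^\epsilon\sum_m\frac nm\Psi(m/n^2)\le C_\epsilon n^{1+\epsilon}\ln n\;\Psi(n^{-2}).
\label{sumr}
\end{equation}

We still have to add up the $X_r$. At a given $r$ there are $O(\ln n)$ different functions $g_c$. Hence $|X_r(x,y)|\le1_A(x)1_{A^c}(y)G_r(x-y)$, where $\|G_r\|_{L^2}^2\le C\ln n\,\|b_r\|_{L^2}^2$ and $G_r(h)=0$ unless $\rho(h/n)\le2d^2r$. At fixed $h=x-y$, only $O(\ln n)$ levels with $r\le n\rho(h/n)$ contribute. The other levels have $r>\omega(h)$, and for them the Cauchy--Schwarz inequality gives $\omega(h)(\sum G_r)^2\le2\sum rG_r^2$. Therefore
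\[
\Big\|\sum_rX_r\Big\|_2^2\le C\ln n\sum_r\left(\|X_r\|_2^2+r\|b_r\|_{L^2}^2\right).
\]
Together with Eqs.~(\ref{rank}), (\ref{top}) and (\ref{sumr}), this proves Eq.~(\ref{tail}), since $\epsilon$ is arbitrary.

{\it Proof of Eq.~(\ref{trace}).} From now on constants may depend on the fixed sets $A$ and $\Gamma$. Let $v$ be slowly varying. Then $v(\lambda L)/v(L)\to1$ uniformly on compact subsets of $\lambda>0$, and $v(\lambda L)/v(L)\le C_\epsilon\lambda^\epsilon$ for all $\lambda\ge1/3$ and large $L$ (Theorems 1.2.1 and 1.5.6 of Ref.~\cite{BGT}).

Apply (I) to $LA$, and let first $L\to\infty$ and then $\Lambda\to\infty$. This shows that $\mu$ converges weakly to the uniform measure. Equations~(\ref{Psi}) and (\ref{tail}) for $LA$ give $\sum_j\min(e_j,n^{-d})\le C_\epsilon n^{-1+3\epsilon}V$. Take $1-1/d<\gamma'<\min(\gamma,1)$ and $\epsilon$ small. Then
\begin{equation}
\sum_je_j^{\gamma'}\le C\sum_{n=2,4,\dots}n^{d(1-\gamma')}\sum_j\min(e_j,n^{-d})\le CV .
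\end{equation}
So the eigenvalues with $e_j<y$ contribute at most $Cy^{\gamma-\gamma'}V$ to $\Tr F(T)$, uniformly in large $L$. Weak convergence applies to the others, and letting $y\to0$ proves Eq.~(\ref{trace}).

{\bf Asymptotic behaviors for sets of infinite perimeter.}--
We next show that Eq.~(\ref{geom}) implies slow variation. For any set of finite volume, Eq.~(\ref{omega}) and its average over a ball give
\begin{equation}
\bar\omega_E(t)\equiv\sup_{|h|\le t}\omega_E(h)\asymp\int\min(1,t^2|q|^2)\,|\hat1_E(q)|^2dq ,
\label{mod}
\end{equation}
where $\asymp$ denotes upper and lower bounds up to constants. Fix $\lambda,\epsilon>0$, and choose $t$ so that $|\omega_A(\lambda h)-\lambda\omega_A(h)|\le\epsilon\,\omega_A(h)$ for $|h|\le t$. Splitting the first integral in Eq.~(\ref{psi}) at $|h|=t/s$, and using Eq.~(\ref{mod}) for $\Gamma$, we obtain
\[
|\psi(\lambda s)-\lambda\psi(s)|\le\epsilon\,\psi(s)+C_{\lambda,t}\,\bar\omega_\Gamma(s).
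\]

It suffices to show that $\psi(s)/\bar\omega_\Gamma(s)\to\infty$ as $s\to0$. The functions $q\mapsto\omega_\Gamma(sq)/\bar\omega_\Gamma(s)$ are subadditive, and by Eq.~(\ref{geom}) their supremum over $|q|\le\lambda$ tends to $\lambda$. By the Arzel\`a--Ascoli theorem, every sequence $s\to0$ has a subsequence along which they converge locally uniformly. The limit is a nonzero seminorm, so it dominates $|q\cdot w|$ for some $w\ne0$. By Fatou's lemma, the lower limit of $\psi/\bar\omega_\Gamma$ along this subsequence is at least
\[
\int|q\cdot w|\,|\hat1_A(q)|^2dq=\frac1{\pi^2}\int_0^\infty\omega_A(tw)\frac{dt}{t^2}=\infty .
\]
The integral diverges because subadditivity bounds $\omega_A(tw)/t$ from below for small $t$. This proves the claim.

Sets of finite perimeter satisfy Eq.~(\ref{geom}), since $\omega_E$ is then asymptotic to a norm. An example of infinite perimeter is the union of the shells $4^{-j}<|x|-1<2\cdot4^{-j}$, $j\ge0$. The shells thicker than $|h|$ contribute their area to $\omega_E(h)$, and the others have total volume $O(|h|)$, so $\omega_E(h)\sim{\rm const}\,|h|\ln(1/|h|)$. Either or both of $A$ and $\Gamma$ may be of this kind. Taking $F(z)=1_{z>z_0}-z$ in Eq.~(\ref{trace}), with $0<z_0<1$, gives
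\begin{equation}
\#\{j:a_j>z_0\}=L^d|A||\Gamma|+V^{(2)}_{LA}\left[\ln\frac{1-z_0}{z_0}+o(1)\right].
\end{equation}
Thus Eq.~(\ref{geom}) is a geometric hypothesis of the kind asked for in Ref.~\cite{AHIM}.

When $\Gamma$ is a ball, which we take of unit radius, slow variation can be characterized for every $A$. Here $\omega_\Gamma(q)=f(|q|)$, with $f'(t)\propto(1-t^2/4)^{(d-1)/2}$ for $t<2$ and $f'(t)=0$ for $t>2$. Hence $f\asymp\min(t,1)$ and $0\le f-tf'\le C\min(t^2,1)$. Equations~(\ref{psi}) and (\ref{mod}) give
\begin{equation}
v(L)\asymp\int_{1/L}^\infty\Per(t)\frac{dt}{t},\qquad0\le Lv'(L)\le C\,\Per(1/L).
\label{ball}
\end{equation}
Subadditivity gives $\Per(t')\ge\Per(t)/2$ for $t'\le t$. So $v(L)\to\infty$, and
\begin{equation}
\Per(1/L)\ln s\le C\,v(sL)\qquad\text{for all }s>1 .
\label{grow}
\end{equation}
Condition~(\ref{crit}) means $\Per(1/L)=o(v(L))$. It implies slow variation by Eq.~(\ref{ball}), and follows from it by Eq.~(\ref{grow}). For the shells above, the variance and the entropies covered by (II) grow as $L^{d-1}\ln^2L$.

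We can now check that the range of $\alpha$ in (II) is optimal. Let $d\ge2$, and let $A$ consist of $2^{j(d-1)}$ balls of radius $2^{-j}$ for each $j\ge1$. Enumerate them as $U_1,U_2,\dots$. Place them at mutual distances larger than one, and so large that $|K(h)|\le2^{-i-i'}|\Gamma|/4$ for $|h|\ge{\rm dist}(U_i,U_{i'})$. Then $\Per(t)\asymp\ln(1/t)$ for small $t$, so $v$ is slowly varying.

For $L\ge1$, compress $T$ to the normalized indicators of all sufficiently small balls $LU_i$. The diagonal entries are at least $|\Gamma||LU_i|/2$, so by the choice of distances the matrix dominates ${\rm diag}(|\Gamma||LU_i|/4)$. Since $\sum_i|U_i|^\alpha=\infty$ for $\alpha\le1-1/d$, the min-max principle gives $S^{(\alpha)}_{LA}=\infty$ for these $\alpha$. This completes (II).

{\bf Fermi gas with a fractal subsystem.}--
We turn to (III). We know that Eq.~(\ref{crit}) is equivalent to slow variation, and that slow variation makes the higher cumulants negligible. The latter property fixes all limiting moments of $\mu$, and so gives the entropy ratios for $\alpha>1$. It remains to deduce Eq.~(\ref{crit}) from these ratios.

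We first prove that for integers $s>d$ and $L\ge s$, the region $LA$ satisfies
\begin{equation}
\sum_j\min(e_j,e^{-s})\le CsL^{d-1}\left[e^{-s}v(L/s)+1\right],
\label{plunge}
\end{equation}
with $C$ independent of $s$ and $L$. Bounds of this type in terms of Minkowski contents appear in Refs.~\cite{KD,AHIM}, and Ref.~\cite{AHIM} uses the same smoothing kernel as we do. We need the variance itself on the right side.

Let $P^{(R)}$ be the convolution of $1_\Gamma$ with the probability density proportional to $\prod_i(\sin u_i/u_i)^{2s}$, where $u_i=\pi Rp_i/s$. Its kernel is supported in $[-R,R]^d$. Since $\int(\sin u/u)^{2s}du\asymp s^{-1/2}$, the probability of $|u_i|>U$ is at most $CU^{-s}$. Let $R$ run over $s,2s,4s,\dots$ up to the last value $R_*\le L$. Put $b_s=P^{(s)}$, and $b_R=P^{(R)}-P^{(R/2)}$ for $R>s$. Writing $\Delta(p)={\rm dist}(p,\partial\Gamma)$, we have
\begin{equation}
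|b_R(p)|\le C\left(\frac{\sqrt d\,s}{R\,\Delta(p)}\right)^s .
\label{decay}
\end{equation}
The same bound with $R=R_*$ holds for $P-P^{(R_*)}$. Its squared $L^2$ norm is therefore at most $Cs/L$, and it contributes $CsL^{d-1}$ to Eq.~(\ref{rank}).

Apply the cell expansion to $b_R$, with cubes of side $R$. Only cells for which $c^*$ meets $\partial(LA)$ contribute. By the density condition, each of them has nearby a set of pairs $x\in LA$, $y\notin LA$, $|x-y|\le2R$, of measure at least $R^{2d}/C$. These sets have bounded overlap, so the number of contributing cells is at most $C(L/R)^{d-1}\Per(R/L)$. Keep the frequencies with $\Delta(\xi)\le e\sqrt d\,s/R$, of which there are at most $CsR^{d-1}$. By Eq.~(\ref{ball}), the total rank is at most
\[
CsL^{d-1}\sum_R\Per(R/L)\le CsL^{d-1}v(L/s).
\]

The dropped frequencies give a function $g_R$, the same for all cells, supported in $|h|_\infty\le2R$. There are at most $C2^{jd}sR^{d-1}$ frequencies with $\Delta(\xi)\le2^je\sqrt d\,s/R$, so Eqs.~(\ref{cell}) and (\ref{decay}) give $\|g_R\|_{L^2}^2\le Cse^{-2s}/R$. Consider the range $R<|h|_\infty\le2R$, or the whole range $|h|_\infty\le2s$ if $R=s$. Only the $g_{R'}$ with $R'\ge R$ contribute there, and $\omega_{LA}(h)\le CL^{d-1}R\,\Per(R/L)$. The dropped part thus has squared Hilbert--Schmidt norm at most
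\[
C\sum_RL^{d-1}R\,\Per(R/L)\Big(\sum_{R'\ge R}\|g_{R'}\|_{L^2}\Big)^2\le Cse^{-2s}L^{d-1}v(L/s).
\]
Equation~(\ref{plunge}) now follows from Eq.~(\ref{rank}).

Take any sequence $L\to\infty$ along which $\mu$ has a weak limit $\mu_\infty$, and divide Eq.~(\ref{plunge}) by $L^{d-1}v(L)$. Since $v$ increases to infinity,
\begin{equation}
\int\min\Big(1,\frac{e^{-s}}{z(1-z)}\Big)d\mu_\infty\le Cse^{-s}\liminf\frac{v(L/s)}{v(L)}\le Cse^{-s}.
\label{limit}
\end{equation}
Thus $\mu_\infty$ has no atoms at $0$ or $1$. Put $d\nu=d\mu_\infty/[z(1-z)]$ and ${\cal N}(t)=\nu\{z(1-z)\ge e^{-t}\}$. Then ${\cal N}(t)\le Ct$, and consequently $\int F_\alpha\,d\nu$ is real analytic for $\alpha>0$. By assumption it equals $(1+\alpha^{-1})\pi^2/6$ for $\alpha>1$, hence for all $\alpha>0$. For $\alpha\le1/2$ we have $F_\alpha\le4[z(1-z)]^\alpha$, so
\[
\frac{\pi^2}{6\alpha}\le4\int e^{-\alpha t}d{\cal N}(t)\le4{\cal N}(s)+\frac C\alpha(1+\alpha s)e^{-\alpha s}.
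\]

Choosing $\alpha s$ equal to a large constant gives ${\cal N}(s)\ge s/C$ for all large $s$, with constants independent of the sequence. The left side of Eq.~(\ref{limit}) is at least $e^{-s}{\cal N}(s)$. Since the sequence was arbitrary, $\limsup_{L\to\infty}v(sL)/v(L)\le C$, uniformly in large $s$. Equation~(\ref{grow}) then gives $\limsup\Per(1/L)/v(L)\le C/\ln s$. Letting $s\to\infty$ proves Eq.~(\ref{crit}), and with it (III).

Slow variation implies $\Per(t)=O(t^{-\epsilon})$ for every $\epsilon>0$. By the cell count above, $\partial A$ then has upper box dimension at most $d-1$. Hence the relations~(\ref{ratio}) fail, for some $\alpha>1$ and some $m\ge3$, for {\it every} region as in (III) whose boundary has a larger dimension. The Koch snowflake is an example.

{\bf Fermi gas in a finite volume.}--
Consider finally $N$ fermions on the unit torus, filling the momenta ${\mathbb Z}^d\cap R\Gamma$, where $\Gamma$ is a convex body. Let $A$ be any measurable subset of the torus with $0<|A|<1$, and let ${\mathbb A}$ be its overlap matrix. We show that Eq.~(\ref{trace}) holds for ${\mathbb A}$ as $R\to\infty$, provided that $V^{(2)}_A/R^{d-1}$ is slowly varying.

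Let $\Gamma_R$ be the union of the unit cubes centered at the occupied momenta. Let $A_J$ consist of $J^d$ periods of $A$ in ${\mathbb R}^d$. The periodic extension of $1_A$ couples a momentum $p$ only to $p+{\mathbb Z}^d$, and on each such coset its compression to $\Gamma_R$ is exactly ${\mathbb A}$. The commutator of $P$ with the indicator of $[0,J)^d$ has squared Hilbert--Schmidt norm $o(J^d)$. Hence, for the pair $(A_J,\Gamma_R)$ and $J\to\infty$,
\[
J^{-d}\,\Tr T^k\to\Tr{\mathbb A}^k,\qquad
J^{-d}\psi(s)\to\psi_R(s)\equiv\sum_{q\in{\mathbb Z}^d}|\hat1_A(q)|^2\omega_{\Gamma_R}(sq),
\]
the latter locally uniformly in $s$. The constants in Eqs.~(\ref{main}), (\ref{Psi}) and (\ref{tail}) do not depend on the sets. The resulting spectral bounds therefore hold for ${\mathbb A}$, with $\psi_R$ in place of $\psi$.

Put $\varphi(t)=\sum_q|\hat1_A(q)|^2\omega_\Gamma(tq)$. Both $|\Gamma_R\triangle R\Gamma|$ and the perimeter of $\Gamma_R$ are $O(R^{d-1})$, and $\omega_\Gamma(q)\asymp\min(|q|,1)$. Thus, uniformly in $s$,
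\[
\psi_R(s)=R^d\varphi(s/R)+O(R^{d-1}),\qquad\psi_R(s)\le CR^d\varphi(s/R).
\]
Moreover $\varphi(t)/t\to\infty$ as $t\to0$, because $\sum_q|q||\hat1_A(q)|^2$ diverges for a nonconstant indicator. Since $V^{(2)}_A=\psi_R(1)$, the hypothesis says that $\varphi(t)/t$ is slowly varying at $0$. It follows that $\psi_R(s)/\psi_R(1)\to s$ locally uniformly, and that this ratio is at most $C_\epsilon s^{1-\epsilon}$ for $s\le3$. These are the two facts used in the proof of Eq.~(\ref{trace}).

Exchanging position and momentum gives the same result for lattice fermions in a convex block, with an arbitrary measurable Fermi sea.

{\bf Conclusions.}--
The proportionality between entanglement entropies and particle variance in a Fermi gas does not require Widom's formula. It follows from the scaling of the variance alone, through the inequality~(\ref{main}), which holds uniformly over all regions and Fermi seas. It therefore persists for sets of infinite perimeter, where the entropy exceeds $L^{d-1}\ln L$ by an unbounded slowly varying factor. The hypothesis involves only particle counts in dilated copies of the region, so it can be tested with the same observable that provides the entropy.

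For a spherical Fermi sea and regions obeying the density condition, the relation has exactly the domain of validity~(\ref{crit}). This converse concerns the family of R\'enyi entropies, and does not exclude an accidental agreement at an isolated value of $\alpha$. We do not claim a converse without the density condition, nor that the rate in Eq.~(\ref{main}) is optimal.

\end{document}
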